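# A short proof of the stability of two-dimensional rarefaction waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Yu proved that the Riemann solution of the isentropic Euler equations consisting of two rarefaction waves is structurally stable under small irrotational two-dimensional perturbations. We give a complete proof that uses only the classical theory of symmetric hyperbolic systems. After an explicit substitution, the singular part of the equations in a fan is linear and positive, and every nonlinear term carries a factor $t$. One energy inequality with coordinate derivatives then gives existence, stability and smoothness up to the centre of the fan.

## 1. Introduction

### 1.1. Statement

Consider the isentropic Euler equations with pressure $p=k_0\rho^\gamma$, $\gamma>1$, sound speed $c$ and velocity $v=(v_1,v_2)$, for $(t,x,y)\in[0,1]\times\mathbb R\times\mathbb T$. In the unknown
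$$U=(U_1,U_2,U_3)=\Big(\frac c{\gamma-1}+\frac{v_1}2,\ \frac{v_2}{\sqrt2},\ \frac c{\gamma-1}-\frac{v_1}2\Big)$$
they read
$$\mathcal E(U):=\partial_tU+A(U)\partial_xU+B(U)\partial_yU=0,\tag{1.1}$$
$$A=\operatorname{diag}(v_1+c,\ v_1,\ v_1-c),\qquad B=v_2I+\frac c{\sqrt2}\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix}.$$
Both matrices are symmetric and linear in $U$. Put
$$\lambda_\pm(U,\sigma)=v_1-\sigma v_2\pm c\sqrt{1+\sigma^2}.$$
A graph $x=X(t,y)$ is *$\pm$-characteristic* if $X_t=\lambda_\pm(U,X_y)$. Write
$$\mathbf S=\{t=x=0\},\qquad \nu=\tfrac2{\gamma+1},\qquad \mu=\tfrac{\gamma-1}{\gamma+1},\qquad R=(\nu,0,0).$$
The plane centred wave behind a constant state $\mathring U$ is $\mathring U-uR$, where $u=\lambda_+(\mathring U,0)-x/t$. It reaches vacuum at $u=\mathring c/\mu$.

For a function of $(t,y)$, set
$$|f(t)|_n^2=\sum_{|\alpha|\le n}\|\partial_{t,y}^\alpha f(t)\|_{L^2(\mathbb T)}^2,\qquad |f|_n=\sup_t|f(t)|_n .$$
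For a function of $t$ and two space variables, $\|f\|_n$ is defined in the same way, with all derivatives of order at most $n$ and $L^2$ norms on time slices. Constants in $\lesssim$ and $O(\varepsilon)$ depend only on $\gamma$, the background states and the parameters $m,u_*$ below. Throughout, $\varepsilon>0$ is small in terms of these alone. "Smooth" means $C^\infty$ up to the boundary.

**Theorem A (one fan).** *Let $\mathring U^+$ be a constant state with $\mathring c^+>0$ and $\mathring v_2^+=0$. Fix $m\ge6$ and $0<u_*<\mathring c^+/\mu$. Take smooth irrotational data on $x\ge0$ within $\varepsilon$ of $\mathring U^+$ in $H^{2m}$.*

*The data have a smooth development on $\{0\le t\le1,\ x\ge X(t,y)\}$, bounded by the $+$-characteristic surface $C_+=\{x=X\}$ issued from $\mathbf S$. Let $U^C(t,y)$ be its trace on $C_+$. There is a smooth function $V$ on $[0,1]\times[0,u_*]\times\mathbb T$, with $V|_{u=0}=0$ and $\|V\|_m\lesssim\varepsilon$, such that*
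$$U=U^C(t,y)-uR+tV(t,u,y),\qquad u=\frac{X(t,y)-x}{t},\tag{1.2}$$
*is an irrotational solution for $0<t\le1$, $0\le u\le u_*$. In this region*
$$\partial_xU=R/t+O(\varepsilon),\qquad \partial_yU=O(\varepsilon).\tag{1.3}$$
*The region is foliated by characteristic surfaces issued from $\mathbf S$, each within $O(\varepsilon t)$ of its planar counterpart.*

Now let $\mathring U^\pm$ be constant states with $\mathring v_2^\pm=0$ whose Riemann solution consists of two rarefaction waves without vacuum. This means that $\mathring U_1^-<\mathring U_1^+$ and $\mathring U_3^+<\mathring U_3^-$, and that the middle state $\mathring U^0=(\mathring U_1^-,0,\mathring U_3^+)$ has sound speed $\mathring c^0>0$.

**Theorem B (Riemann problem).** *Suppose that the data $U^\pm$ on $\pm x\ge0$ are smooth and within $\varepsilon$ of $\mathring U^\pm$ in $H^{12}$, and that the initial velocity is curl-free in the sense of distributions. Then there is a bounded solution on $[0,1]\times\mathbb R\times\mathbb T$, continuous off $\mathbf S$, with the following properties.*

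1. *Four smooth characteristic surfaces $C_-,H_-,H_+,C_+$, listed from left to right, issue from $\mathbf S$. Each is within $O(\varepsilon t)$ of its planar counterpart. The surfaces $C_\pm$ bound the domains of dependence of the data $U^\pm$.*
2. *The solution is smooth, including at $t=0$, in the two closed exterior regions and in the closed wedge between $H_-$ and $H_+$. There it is $O(\varepsilon)$-close in $C^1$ to $\mathring U^\pm$ and $\mathring U^0$, respectively.*
3. *Between $H_+$ and $C_+$ it is the fan (1.2). Between $C_-$ and $H_-$ it is the analogous left-facing fan.*
4. *It is not $C^1$ at any point of the four surfaces.*
5. *It is the only bounded entropy solution with these data. In particular, the data determine $H_\pm$.*

### 1.2. Previous work and what is new

The construction of multidimensional rarefaction fronts was posed as an open problem by Majda [M]. Harabetian [H] treated piecewise analytic data. Alinhac [A] treated smooth data under compatibility conditions, using high-order approximate solutions, anisotropic spaces and Nash–Moser iteration. See [CL] for extensions to several waves.

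Theorems A and B are Theorems 2 and 3 of Luo and Yu [LY2], together with their entropy uniqueness statement. They obtain piecewise $C^N$ solutions for $1<\gamma<3$, and $H^{12}$ is the weakest norm in which they assume smallness. Estimate (1.3) contains their Theorem 2(3), where the constant $2/(\gamma+1)$ is misprinted as $2/(\gamma-1)$.

Their proof occupies two papers. The first [LY1] proves energy estimates for wave equations in acoustical coordinates, using two null frames. The second constructs data at $t=\delta$ satisfying the hypotheses of those estimates and passes to the limit. It then recovers time regularity and appeals to the theory of the Goursat problem.

Jia and Luo [JL1] extend this geometric method to flows with vorticity and to mixed wave patterns. Their work on fans bounding a vacuum [JL2] is the closest to ours in method. It uses the symmetric first-order system and gains damping by subtracting explicit profiles, but couples the estimates to a characteristic foliation in two overlapping charts. The preprint [HH] concerns a priori estimates, also in acoustical coordinates.

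**The contribution of this paper is the proof.** It rests on three observations.

* The coordinate $u$ in (1.2) is known before the fan is constructed. Its level sets need not be characteristic, so no geometric quantity is estimated together with the solution.
* The singular part of the equation for $V$ is linear, and it is positive in every Sobolev space with a weight $e^{-\Lambda u}$. The effect of data posed at $t=\delta$ therefore disappears as $\delta\to0$. Only their Taylor series at $C_+$ needs to be chosen with care.
* Differentiation in $t$ increases the positivity. The same inequality thus gives smoothness up to $t=0$, without an expansion in time.

This inequality, Lemma 5, takes the place of [LY1]. We neither use nor reprove the intermediate statements of Luo and Yu in acoustical coordinates, namely the estimates of [LY1] and the data of [LY2, Theorem 1]. We prove the required Goursat result rather than quote it. As by-products, all $\gamma>1$ are allowed, and the solution is piecewise $C^\infty$ under smallness in $H^{12}$ alone.

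Several ideas are borrowed. Opening the fan by a singular change of variables is used in [A]. Approximating a singular problem by Cauchy problems at $t=\delta$ is used in [LY2] and in Fuchsian theory [ABIL]. The reduction of characteristic problems to Cauchy problems by transport equations and Borel's lemma is due to Rendall [R]; see [JL1, WYY] for related constructions for the Euler equations. The order of construction (fans, inner fronts, wedge) follows [LY2]. Uniqueness uses the relative entropy method of Dafermos and DiPerna [D, DP], as in [CC, LY2].

## 2. Tools

We use the Sobolev and Gagliardo–Nirenberg inequalities, Borel's lemma, and Seeley's extension operator [S], which preserves smoothness and Sobolev bounds. A function is *flat* on a surface if all its derivatives vanish there.

We also use two standard facts about a symmetric system
$$\partial_tW+A^1\partial_xW+A^2\partial_yW=f\quad\text{on }\mathbb R\times\mathbb T.$$
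Here $A^i$ and $f$ are affine in $W$, their coefficients are smooth and bounded with all derivatives, and $f|_{W=0}$ has compact support.

**(S1) Local existence** [K; M, Chapter 2]. Data in $H^\infty$ have a smooth solution for a time bounded below in terms of their $H^3$ norm. It continues as long as its $C^1$ norm stays bounded. The speed of propagation is finite.

**(S2) Domain of dependence.** In the $L^2$ energy identity on $\{x\ge X(t,y)\}$, the boundary contributes $-\int\langle NW,W\rangle\,dy$ to the derivative of the energy, where
$$N=X_t+X_yA^2-A^1.$$
Hence two smooth solutions with the same data in this region agree there if $N\ge0$ for one of them. To see this, write the equation for the difference with that solution in the principal coefficients and apply Gronwall's inequality. For $\{x\le X\}$ the signs are reversed.

For (1.1) on a $\pm$-characteristic graph, the eigenvalues of $N$ are $\pm jc\sqrt{1+X_y^2}$, $j=0,1,2$. Away from vacuum this gives
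$$\pm N\ge0,\qquad |\langle NW,W\rangle|\lesssim|NW|^2.\tag{2.1}$$

For $n\ge1$, the norm $|\cdot|_n$ controls the $C^{n-1}$ norm and obeys the usual product and composition estimates. If $f(0,\cdot)=0$, then $f/t=\int_0^1f_t(st,y)\,ds$, so $|f/t|_{n-1}\le|f|_n$. For $n\ge2$ and $|f|_n\le1$ we also have the trace estimate
$$|w(t,f(t,y),y)|_n\lesssim\|w\|_{n+1}.\tag{2.2}$$
It follows from the chain rule. Indeed, derivatives of $w$ of order at most $n-1$ are bounded, and those of order $n$ lie in $L^2_yL^\infty_x$. The same estimate holds at each fixed time.

The next two lemmas concern scalar equations on $[0,1]\times\mathbb T$. All given functions are smooth.

**Lemma 1.** *Fix $n\ge3$ and a function $G$ with $G(t,0,0,0)=0$. Let $w(t,x,y)$ be defined for $x$ in a fixed interval around $0$. If $\|w\|_{n+1}+\|f_0\|_{H^n}\lesssim\varepsilon$, then*
$$f_t=G\big(t,f,f_y,w(t,f,y)\big),\qquad f(0)=f_0,$$
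*has a unique smooth solution, and $|f|_n\lesssim\varepsilon$.*

*Proof.* The characteristic ODE and its data are $O(\varepsilon)$-close in $C^1$ to those for $w=0$, $f_0=0$, whose projected characteristics are translates of one another. The projection is therefore a diffeomorphism for $t\le1$, and the method of characteristics gives the solution.

Apply $\partial^\alpha$ with $|\alpha|\le n$. The only term of order $n+1$ on the right is $G_{f_y}\partial_y\partial^\alpha f$, which we integrate by parts. In each other term, all factors but one are controlled in $L^\infty$. With (2.2) this gives
$$\tfrac d{dt}|f(t)|_n^2\lesssim|f(t)|_n^2+\varepsilon^2$$
while $|f(t)|_n\le1$. The equation and induction on the number of time derivatives give $|f(0)|_n\lesssim\varepsilon$. Gronwall's inequality concludes the proof. ∎

**Lemma 2.** *Let $n\ge1$ and $L=\partial_t+\ell\partial_y$. Suppose that $|\ell|_{n+1}+|\theta|_n+|S|_n+\|f_0\|_{H^n}\lesssim\varepsilon$ and $|\Gamma|_n\lesssim1$. Then each of the problems*
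$$\text{(a)}\quad Lf+\theta f+\Gamma f^2=S,\quad f(0)=f_0;\qquad\qquad\text{(b)}\quad t(Lf+\theta f+\Gamma f^2)+2f=S$$
*has a unique smooth solution, and $|f|_n\lesssim\varepsilon$. If $\Gamma=0$, existence requires no smallness.*

*Proof.* Along the flow of $L$, (a) is an ODE. In the same coordinates, (b) for bounded $f$ is equivalent to
$$f(t)=\int_0^1s\,\big[S-t(\theta f+\Gamma f^2)\big](st)\,ds .$$
After rescaling a short interval $[0,\tau]$ to $[0,1]$, the terms containing $f$ carry a factor $\tau$. For each $r$, the right side is then a contraction on a ball of $C^r$ if $\tau$ is small. The solutions for different $r$ agree, and for $t>0$ the equation is a regular ODE. Thus both problems have unique smooth local solutions, which continue while bounded. This settles the linear case.

Put $e=|f(t)|_n^2$. In case (b), for $\partial^\alpha=\partial_t^j\partial_y^i$ with $i+j\le n$,
$$(tL+2+j)\partial^\alpha f=\partial^\alpha S-[\partial^\alpha,t\ell]\partial_yf-\partial^\alpha(t\theta f+t\Gamma f^2).$$
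At $t=0$ the right side contains fewer than $j$ time derivatives of $f$, so induction gives $e(0)\lesssim\varepsilon^2$. At any time the right side is $O(\varepsilon+\varepsilon\sqrt e+e)$ in $L^2$. Hence $te'+3e\lesssim\varepsilon^2$ while $e$ is below a small fixed constant, and so $e\lesssim\varepsilon^2$.

In case (a), the same computation gives $e(0)\lesssim\varepsilon^2$ and $e'\lesssim e+\varepsilon^2$ while $e\le1$. ∎

## 3. Transversal derivatives on a characteristic surface

A smooth irrotational flow has a potential $\phi$, defined by
$$d\phi=v_1dx+v_2dy-\Big(\frac{c^2}{\gamma-1}+\frac{|v|^2}2\Big)dt .$$
We write this relation as $U=\mathcal U(d\phi)$. The potential may have a constant period in $y$, which plays no role. For any $\phi$ with $c^2>0$,
$$\mathcal E(\mathcal U(d\phi))=-\frac{P(\phi)}{2c}(1,0,1),\qquad P(\phi)=\phi_{tt}+2v\cdot\nabla\phi_t+\sum_{i,j}v_iv_j\phi_{ij}-c^2\Delta\phi .\tag{3.1}$$
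The principal symbol of $P$ is $g(\xi,\xi)=(\xi_t+v\cdot\xi')^2-c^2|\xi'|^2$, where $\xi'$ is the spatial part of $\xi$.

Let $\Sigma=\{x=X(t,y)\}$ be characteristic for the trace $U^\Sigma=\mathcal U(d\phi)|_\Sigma$. Put
$$z=x-X,\qquad a_k(t,y)=\partial_x^k\phi|_\Sigma,$$
and let $(T_k)$ denote the equation $\partial_x^{k-1}P(\phi)|_\Sigma=0$.

For functions on $\Sigma$, $\partial$ denotes derivatives in $(t,y)$. Give $\partial^\alpha a_j$ the *weight* $j+|\alpha|-1$, and give $\partial^\alpha X$ the weight $|\alpha|-1$. The variables of weight zero, namely $\partial a_0$, $a_1$ and $\partial X$, are smooth functions of $(U^\Sigma,X_y)$.

**Lemma 3.** *Equation $(T_1)$ involves only $X,a_0,a_1$. Set*
$$\omega=v_1-X_t-v_2X_y\ne0,\qquad \ell=v_2+\frac{c^2X_y}{\omega},\qquad L=\partial_t+\ell\partial_y,\qquad\Gamma=\frac{1+X_y^2}\nu .$$
*After division by $2\omega$, the remaining equations are*
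$$La_2+\theta_2a_2+\Gamma a_2^2=S_2,\qquad La_k+(\theta_k+k\Gamma a_2)a_k=S_k\quad(k\ge3).\tag{3.2}$$
*Here $\theta_k$ is linear in $(\partial^2X,\partial^2a_0,\partial a_1)$. The source $S_k$ is a polynomial, homogeneous of weight $k$, in $\partial^2X$ and those $\partial^\alpha a_j$ with $j<k$, $|\alpha|\le2$ that have positive weight. All coefficients are smooth functions of $(U^\Sigma,X_y)$.*

*Proof.* In the coordinates $(t,z,y)$, with summation over $I,J\in\{t,y\}$,
$$P(\phi)=g^{zz}\phi_{zz}+2g^{zI}\phi_{zI}+g^{IJ}(\phi_{IJ}-X_{IJ}\phi_z),$$
$$g^{zz}=\omega^2-c^2(1+X_y^2),\qquad g^{zt}=\omega,\qquad g^{zy}=\omega\ell .$$
This expression is a polynomial of weight one, and each $\partial_z$ raises the weight by one. On $\Sigma$ we have $g^{zz}=0$, so $a_{k+1}$ does not occur in $(T_k)$. Derivatives of $a_k$ occur only through $2\omega La_k$.

Varying $\phi_z$ with the $\phi_I$ fixed gives $\partial\omega/\partial\phi_z=1+X_y^2$ and $\partial c^2/\partial\phi_z=-(\gamma-1)\omega$. Hence $\partial g^{zz}/\partial\phi_z=2\omega\Gamma$. The product $a_2a_k$ arises only from $\partial_z^{k-1}(g^{zz}\phi_{zz})$. Its coefficient is $2\omega\Gamma$ if $k=2$, and $((k-1)+1)\,2\omega\Gamma$ if $k\ge3$. By homogeneity, every other term containing $a_k$ is $a_k$ times one of the remaining variables of weight one. ∎

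Suppose that $n\ge3$ and that $U^\Sigma$ and $X$ are $O(\varepsilon)$-close in $|\cdot|_n$ to a constant state $\mathring U$ with $\mathring v_2=0$ and to $\lambda_\pm(\mathring U,0)t$, respectively. Since $a_1=v_1$, we then have
$$|\ell|_{n-1}+\big|(\partial^2X,\partial^2a_0,\partial a_1,\partial^2a_1)\big|_{n-2}\lesssim\varepsilon .\tag{3.3}$$

Finally, let $\mathring\phi$ be the affine potential of any constant state $\mathring U$, and let $z=x-\lambda_+(\mathring U,0)t$. The plane centred wave behind $\mathring U$ has the potential
$$\mathring\phi+\frac{\nu z^2}{2t}.\tag{3.4}$$
Indeed, with $u=-z/t$, this potential gives $v_1=\mathring v_1-\nu u$, $v_2=\mathring v_2$ and $c^2=(\mathring c-\mu u)^2$.

## 4. The fan: proof of Theorem A

### 4.1. The exterior solution

Extend the data across $x=0$. By (S1) and the usual energy estimate, they have a smooth solution for $t\le1$ with $\|U-\mathring U^+\|_{2m}\lesssim\varepsilon$. If higher derivatives of the data are not square integrable, cut off at large $x$ and use finite propagation speed.

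Let $\mathring\lambda=\lambda_+(\mathring U^+,0)$. Lemma 1, applied to $X-\mathring\lambda t$, solves $X_t=\lambda_+(U(t,X,y),X_y)$ with $X(0,\cdot)=0$. Together with (2.2), it gives
$$|X-\mathring\lambda t|_{2m-1}+|U^C-\mathring U^+|_{2m-1}+|q|_{2m-3}\lesssim\varepsilon,\qquad q:=X_y/t .\tag{4.1}$$
By (S2), the solution in $x\ge X$ does not depend on the extension. The vorticity $\varpi$ satisfies
$$(\partial_t+v\cdot\nabla)\varpi=-\varpi\operatorname{div}v .\tag{4.2}$$
Backward particle paths stay in $x\ge X$, because $\omega<0$ on $C_+$. So the flow is irrotational there. Its potential supplies functions $a_0,a_1$ on $C_+$ that satisfy $(T_1)$, and (3.3) holds with $n=2m-1$.

### 4.2. The equation for $V$

In the coordinates $(t,u,y)$,
$$\mathcal E(U)=\partial_tU+\frac1t\big(X_t-u+X_yB(U)-A(U)\big)\partial_uU+B(U)\partial_yU .$$
Put $\bar U=U^C-uR$. At $t=0$ we have $X_y=0$ and $X_t-u=(v_1+c)(\bar U)$. Therefore
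$$X_t-u+X_yB(\bar U)-A(\bar U)=c_0D+tN_1,$$
where $N_1$ is smooth and
$$D=\operatorname{diag}(0,1,2),\qquad c_0(u,y)=c(U^C(0,y))-\mu u .$$
Substitute $U=\bar U+tV$. Since $DR=0$, the term of size $1/t$ vanishes, and $\mathcal E(U)=0$ becomes
$$\boxed{\,t\partial_tV+c_0D\,\partial_uV+MV+t\,\mathcal Q(V)=F\,}\tag{4.3}$$
with
$$\begin{aligned}
MV&=V+A(V)R, & F&=N_1R-\partial_tU^C-B(\bar U)\partial_yU^C,\\
\mathcal A&=N_1+X_yB(V)-A(V), & \mathcal B&=B(\bar U+tV),
\end{aligned}$$
$$\mathcal Q(V)=\mathcal A\,\partial_uV+\mathcal B\,\partial_yV+B(V)(\partial_yU^C-qR).$$
By (4.1), for bounded $u$ all coefficients are bounded in $C^m$, and $N_1$ and $F$ are $O(\varepsilon)$ in $C^m$. Moreover,
$$\langle MV,V\rangle=|V|^2+V_1^2+\frac{\gamma-3}{\gamma+1}V_1V_3\ \ge\ \frac34|V|^2 .\tag{4.4}$$

Fix $\eta>0$ with $u_*+2\eta<\mathring c^+/\mu$. We solve (4.3) on
$$\Omega=\{0\le t\le1,\ 0\le u\le u_*+\eta(2-t),\ y\in\mathbb T\},$$
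whose time slices we call $\Omega_t$. On $\Omega$, $c_0$ has a positive lower bound. If $V|_{u=0}=0$, then at $u=0$ the matrix $c_0D+t\mathcal A$ equals the boundary matrix $N\ge0$ of $C_+$.

### 4.3. The Taylor series at $u=0$

**Lemma 4.** *There is a smooth function $V^{\rm ap}$ on $[0,1]\times\mathbb R\times\mathbb T$, compactly supported in $u$, that vanishes at $u=0$ and satisfies (4.3) up to an error flat at $u=0$. For all $t$,*
$$\|V^{\rm ap}(t)\|_{H^3}+\sum_{|\alpha|\le m}\|N\partial_{t,u,y}^\alpha V^{\rm ap}(t,0,\cdot)\|_{L^2(\mathbb T)}\lesssim\varepsilon .\tag{4.5}$$

*Proof.* **Step 1: the transport equations.** Guided by (3.4), we seek solutions of (3.2) of the form
$$a_2=\nu/t+b_2,\qquad a_k=t^{2-k}b_k\quad(k\ge3),$$
with $b_k$ smooth up to $t=0$. Since $\nu\Gamma=1+t^2q^2$, the equations become
$$\begin{aligned}
t\big(Lb_2+(\theta_2+2tq^2)b_2+\Gamma b_2^2\big)+2b_2&=tS_2-\nu\theta_2-\nu tq^2,\\
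t\big(Lb_k+(\theta_k+k\Gamma b_2+ktq^2)b_k\big)+2b_k&=t^{k-1}S_k\qquad(k\ge3).
\end{aligned}$$

We check that $t^{k-1}S_k$ is smooth once $b_2,\dots,b_{k-1}$ are. Each variable $\pi$ of weight $w\ge1$ in $S_k$ satisfies
$$t^w\pi=\text{const}+t\pi'.$$
The constant is the value of $t^w\pi$ for the plane wave (3.4). The function $\pi'$ is a linear combination, with coefficients polynomial in $t$, of $\partial^2X,\partial^2a_0,\partial a_1,\partial^2a_1$ and the derivatives of order at most two of $b_2,\dots,b_{k-1}$. By homogeneity,
$$t^kS_k=Q_k(U^C,X_y)+tS_k',$$
where $Q_k$ is a fixed smooth function and every term of the polynomial $S_k'$ contains a factor $\pi'$.

The plane wave behind any constant state solves $(T_k)$ with $a_k=0$. Hence $Q_k(\cdot,0)=0$. It follows that $Q_k(U^C,tq)/t$ is a smooth function of $(t,U^C,q)$ that vanishes at $q=0$. This proves the claim.

Lemma 2(b) now gives all the $b_k$ successively. The equations with $k\ge3$ are linear, so their solvability needs no smallness. By (3.3) and (4.1), and because each step costs two derivatives,
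$$|b_k|_{2m+1-2k}\lesssim\varepsilon\qquad(2\le k\le m).\tag{4.6}$$

**Step 2: summation.** By Borel's lemma, choose a smooth $\psi(t,u,y)$ with Taylor series $\sum_{k\ge2}b_k(-u)^k/k!$ at $u=0$. With $z=-tu$, set
$$\phi=a_0+a_1z+\frac{\nu z^2}{2t}+t^2\psi .$$
For $t>0$ its transversal derivatives on $C_+$ are the $a_k$, so $P(\phi)$ is flat there. Differentiation gives $d\phi=\xi+t\zeta$, where
$$\begin{aligned}
\xi&=da_0+a_1dz-\nu u\,dz-\tfrac\nu2u^2dt,\\
\zeta&=-u\,da_1+(2\psi+t\psi_t-u\psi_u)\,dt+t\psi_y\,dy-\psi_u\,dz .
\end{aligned}$$
The Cartesian components of $\xi$ are smooth functions of $(u,U^C,X_y)$. By (3.4), $\mathcal U(\xi(u,U^C,0))=\bar U$. For small $|u|$, define
$$V^{\rm ap}=\frac{\mathcal U(d\phi)-\bar U}{t}=\frac{\mathcal U\big(\xi(u,U^C,tq)+t\zeta\big)-\mathcal U\big(\xi(u,U^C,0)\big)}t .$$
This is a fixed smooth function of $(t,u,U^C,q,\zeta)$, and it vanishes when $q=0$ and $\zeta=0$. Also $V^{\rm ap}|_{u=0}=0$, because $\mathcal U(d\phi)=U^C$ on $C_+$. By (3.1), the error in (4.3) is flat at $u=0$ for $t>0$, and by continuity also for $t=0$.

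**Step 3: bounds.** At $u=0$, $\partial_u^j\zeta$ involves $b_2,\dots,b_{j+1}$ and first derivatives of $b_j$. Thus (4.1) and (4.6) give
$$\big|\partial_u^jV^{\rm ap}|_{u=0}\big|_{2m-1-2j}\lesssim\varepsilon\qquad(1\le j\le m-1).\tag{4.7}$$
Since $2m-1-2j\ge m-j$, this bounds every boundary term in (4.5) except $N\partial_u^mV^{\rm ap}$. For that term, apply $\partial_u^{m-1}$ to (4.3) at $u=0$. All other resulting terms are controlled by (4.7).

Finally, split $V^{\rm ap}$ into its Taylor polynomial of degree three in $u$ and an $O(u^4)$ remainder. Let $\chi$ be a cutoff equal to one near zero. Multiply the polynomial by $\chi(u)$ and the remainder by $\chi(u/r)$. This does not change the Taylor series. The first part is $O(\varepsilon)$ in $H^3$ by (4.7). The second tends to zero in $C^3$ as $r\to0$, so a small $r$ gives (4.5). ∎

### 4.4. The energy inequality

Fix $\eta_1\in(0,1)$ such that $|V|\le\eta_1$ implies $|\mathcal A|\le\eta$. Call a smooth solution of (4.3) on $\Omega$, over a time interval contained in $(0,1]$, *admissible* if $V-V^{\rm ap}$ is flat at $u=0$ and $\|V(t)\|_{C^1(\Omega_t)}\le\eta_1$.

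For $s\ge3$ and $0\le k\le s$, set
$$E_{s,k}(t)=\sum_{|\beta|\le s-k}\int_{\Omega_t}e^{-\Lambda_su}\,|\partial_t^k\partial_{u,y}^\beta V|^2\,du\,dy,$$
$$\Phi_s=\|F\|_s^2+\sup_t\sum_{|\alpha|\le s}\|N\partial^\alpha V^{\rm ap}(t,0,\cdot)\|_{L^2}^2 .$$
Every $\Phi_s$ is finite, and $\Phi_s\lesssim\varepsilon^2$ for $s\le m$.

**Lemma 5.** *There are constants $\Lambda_s,C_s$, independent of the data when $s\le m$, with the following property. For every admissible solution, $E=E_{s,k}$ and $Z=\sum_{j<k}E_{s,j}$ satisfy*
$$tE'+(2k+1)E\le C_s\big[(1+Z)(tE+Z)+\Phi_s\big].\tag{4.8}$$

*Proof.* The function $W_\beta=\partial_t^k\partial^\beta V$ satisfies
$$\begin{aligned}
&t\partial_tW_\beta+(c_0D+t\mathcal A)\partial_uW_\beta+t\mathcal B\,\partial_yW_\beta+(M+k)W_\beta\\
&\qquad=\partial_t^k\partial^\beta F-[\partial^\beta,c_0]D\partial_u\partial_t^kV-k\,\partial_t^{k-1}\partial^\beta\mathcal Q-t\mathcal R_\beta,
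\end{aligned}$$
where $\mathcal R_\beta=\partial_t^k\partial^\beta\mathcal Q-\mathcal A\partial_uW_\beta-\mathcal B\partial_yW_\beta$. Multiply by $2e^{-\Lambda u}W_\beta$, integrate over $\Omega_t$, and sum over $|\beta|\le s-k$.

*Boundary terms.* The outer boundary moves inward with speed $\eta$. Its flux matrix is $c_0D+t(\mathcal A+\eta)\ge0$, so its contribution can be dropped. At $u=0$ the flux is $\int\langle NW_\beta,W_\beta\rangle\,dy$, which is at most $C\Phi_s$ by (2.1).

*The singular linear terms.* Integrating $c_0D\partial_u$ by parts produces on the left the weighted integral of
$$(\Lambda c_0+\mu)\sum_\beta\langle DW_\beta,W_\beta\rangle .$$
The commutator with $c_0$ contributes bounded multiples of $\langle DW_{\beta'},W_\beta\rangle$ with $|\beta'|\le|\beta|$. Since $D\ge0$, their sum is pointwise at most $C\sum_\beta\langle DW_\beta,W_\beta\rangle$, with $C$ independent of $\Lambda$. Fix $\Lambda=\Lambda_s$ large enough to absorb it. By (4.4), the term $M+k$ contributes at least $(2k+\frac32)E$ on the left.

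*The remaining terms.* Integrating $t\mathcal A\partial_u$ and $t\mathcal B\partial_y$ by parts costs $CtE$. The expression $\mathcal R_\beta$ is a sum of bounded multiples of terms
$$\partial^\alpha V\quad\text{and}\quad\partial^\alpha V\,\partial^{\alpha'}V,\qquad |\alpha|,|\alpha'|\le s,\quad|\alpha|+|\alpha'|\le s+1,$$
each containing at most $k$ time derivatives in total. The same holds for $\partial_t^{k-1}\partial^\beta\mathcal Q$, with at most $k-1$ time derivatives.

If $k=0$, the Gagliardo–Nirenberg inequality and the $C^1$ bound give $\|\mathcal R_\beta\|_{L^2}^2\le CE$.

If $k\ge1$, at most one factor has $k$ time derivatives. The two factors are controlled in $H^{s-|\alpha|}$ and $H^{s-|\alpha'|}$, and these exponents sum to at least $s-1\ge2$. In two dimensions, $H^2\cdot L^2$ and $H^1\cdot H^1$ embed in $L^2$. Hence
$$\|\mathcal R_\beta\|_{L^2}^2\le C(1+Z)(E+Z),\qquad\|\partial_t^{k-1}\partial^\beta\mathcal Q\|_{L^2}^2\le C(1+Z)Z .$$
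The Cauchy–Schwarz inequality, at the cost of $\frac12E$ on the left, now gives (4.8). ∎

If $Z\le Z_*$ on $[\delta,t]$, Gronwall's inequality for $t^{2k+1}E$ turns (4.8) into
$$E_{s,k}(t)\le e^{C_s(1+Z_*)}\Big[\Big(\frac\delta t\Big)^{2k+1}E_{s,k}(\delta)+C_s\big((1+Z_*)Z_*+\Phi_s\big)\Big].\tag{4.9}$$
For $k=0$ we may take $Z_*=0$.

### 4.5. Construction of the solution

**Step 1: solutions starting at $t=\delta$.** Fix $\delta\in(0,1)$ and prescribe $V(\delta)=V^{\rm ap}(\delta)$. By (4.5) and (4.9) with $(s,k)=(3,0)$, any admissible solution with these data satisfies
$$\|V(t)\|_{H^3(\Omega_t)}\lesssim\varepsilon,\qquad\text{hence}\qquad\|V(t)\|_{C^1(\Omega_t)}\le\eta_1/2 .\tag{4.10}$$

Suppose that such a solution is known up to a time $t_0\ge\delta$. Cut off the coefficients and the source of (4.3) outside a neighbourhood of $\Omega$, and write the resulting equation as $\mathcal F(V)=0$. Extend $V(t_0)$ by $V^{\rm ap}(t_0)$ to $u<0$, and by the extension operator beyond the outer boundary. On the whole cylinder, solve
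$$\mathcal F(V)=\mathbf 1_{\{u<0\}}\mathcal F(V^{\rm ap}).$$
The right side is smooth by Lemma 4. By (S1) and (4.10), a smooth solution exists for a time that may depend on $\delta$ but not on $t_0$.

Since $N\ge0$, (S2) gives $V=V^{\rm ap}$ for $u\le0$. So $V-V^{\rm ap}$ stays flat at $u=0$. By continuity and (4.10), the restriction to $\Omega$ stays admissible. Finitely many steps give an admissible solution $V^\delta$ on $[\delta,1]$.

**Step 2: the limit.** By (4.9) with $k=0$, every spatial derivative of $V^\delta$ is bounded independently of $\delta$. The equation bounds time derivatives away from $t=0$. By the Arzelà–Ascoli theorem, a subsequence converges to an admissible solution $V$ on $(0,1]$ whose spatial derivatives are all bounded. Apply (4.9) to $V$ and let $\delta\to0$. This gives $E_{m,0}\lesssim\varepsilon^2$.

**Step 3: smoothness at $t=0$.** Let $k\ge1$, and suppose that all spatial derivatives of $\partial_t^jV$ are bounded for $j<k$. Differentiating (4.3) $k-1$ times in $t$ shows that all spatial derivatives of $t\partial_t^kV$ are bounded. Thus $E_{s,k}(\delta)=O(\delta^{-2})$, and the first term in (4.9) tends to zero as $\delta\to0$. Hence $E_{s,k}$ is bounded for every $s$.

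By induction, all derivatives of $V$ are bounded, so $V$ is smooth on $\Omega$. For $s=m$ the same induction gives $E_{m,k}\lesssim\varepsilon^2$ for all $k\le m$. That is, $\|V\|_m\lesssim\varepsilon$.

**Step 4: the flow.** Formula (1.2) now defines a solution with $c=c_0+O(\varepsilon)>0$. Estimate (1.3) follows from $\partial_xu=-1/t$ and $\partial_yu=q$. Along a particle path,
$$t\frac{du}{dt}=X_t-u-v_1+v_2X_y=c_0+O(\varepsilon).$$
Every backward particle path therefore reaches $u=0$ at a positive time. There $U$ agrees to infinite order with the potential flow of Lemma 4, so its vorticity vanishes. By (4.2), the fan is irrotational.

### 4.6. Characteristic surfaces in the fan

The function $\lambda_+$ is linear in $U$. Hence $x=X-th(t,y)$ is $+$-characteristic exactly when
$$-th_t=h\big(1-\lambda_+(R,tq)\big)+\big[\lambda_+(\bar U,tq-th_y)-\lambda_+(\bar U,tq)\big]+t\lambda_+(V,tq-th_y),$$
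with $\bar U$ and $V$ evaluated at $u=h$. Since $\lambda_+(R,0)=1$, the right side is divisible by $t$. So $h_t$ equals a fixed smooth function of $(t,h,h_y,U^C,q,V(t,h,y))$, which vanishes when $h_y$, $q$ and $V$ do.

Extend $V$ across $u=0$ with comparable norm. Let $\mathring h\in[0,u_*+\eta/2]$ be constant, and let $h_0$ be smooth with $\|h_0-\mathring h\|_{H^{m-1}}\lesssim\varepsilon$. Lemma 1, applied to $h-\mathring h$, gives a smooth solution with
$$h(0)=h_0,\qquad|h-\mathring h|_{m-1}\lesssim\varepsilon .\tag{4.11}$$

Take $h_0\equiv\mathring h$. For $\mathring h=0$ the solution is $h\equiv0$. The derivative $\partial h/\partial\mathring h$ solves a homogeneous linear transport equation with initial value $1$, so it is positive. These surfaces therefore foliate a region containing $0\le u\le u_*$. Theorem A is proved. ∎

## 5. The wedge: proof of Theorem B

### 5.1. The inner fronts

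Put $\mathring h=(\mathring U_1^+-\mathring U_1^-)/\nu>0$. Since $\mathring c^+-\mu\mathring h=\mathring c^0>0$, we can apply Theorem A with $m=6$ and some $u_*>\mathring h$. The left fan is obtained by the reflection $(x,v_1)\mapsto(-x,-v_1)$.

The distributional curl condition implies that $v_2$ is initially continuous across $x=0$. Let $H_+=\{x=Y_+\}$, with $Y_+=X-th$, be the surface (4.11) for
$$h_0(y)=\nu^{-1}(U_1^+-U_1^-)|_{x=0}.$$
Define $H_-=\{x=Y_-\}$ symmetrically. By (1.2), the traces $U^{H_\pm}$ of the two fans are smooth up to $t=0$. On $\mathbf S$ both equal $(U_1^-,\,v_2/\sqrt2,\,U_3^+)|_{x=0}$. By (2.2), (4.1) and (4.11),
$$|U^{H_\pm}-\mathring U^0|_5+|Y_\pm-\lambda_\pm(\mathring U^0,0)t|_5\lesssim\varepsilon .\tag{5.1}$$
In particular, $(Y_+-Y_-)/t$ is smooth and equals $2\mathring c^0+O(\varepsilon)$.

It remains to solve (1.1) with these boundary values in the wedge
$$\mathcal K=\{0\le t\le1,\ Y_-\le x\le Y_+\}.$$
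Put $z_\pm=x-Y_\pm$. Near $\mathbf S$, the functions $(z_+,z_-,y)$ are coordinates in which $\mathcal K$ is a quadrant times $\mathbb T$.

### 5.2. The Taylor series on $H_+\cup H_-$

The potentials of the fans give functions $a_0^\pm,a_1^\pm$ on $H_\pm$. They are smooth up to $t=0$ and satisfy $(T_1)$, and (3.3) holds with $n=5$.

For any smooth $\phi$, write $a_k^\pm=\partial_x^k\phi|_{H_\pm}$. Since $\partial_tY_\pm=v_1\pm c$ on $\mathbf S$, the chain rule gives
$$a_{k+1}^\pm=\frac{\partial_ta_k^+-\partial_ta_k^-}{2c}\qquad\text{on }\mathbf S.\tag{5.2}$$

**Lemma 6.** *There is a smooth $\phi$ with the given $a_0^\pm,a_1^\pm$, up to an additive constant in $a_0^-$, such that $P(\phi)$ is flat on $H_+\cup H_-$. It satisfies $|a_2^\pm|_3+|a_3^\pm|_1\lesssim\varepsilon$.*

*Proof.* **Step 1: matching at the corner.** Let $\phi^\pm=a_0^\pm+a_1^\pm z_\pm$. The states agree on $\mathbf S$, so $d\phi^+=d\phi^-$ there. After adding a constant, also $\phi^+=\phi^-$ there. Taylor's formula gives, near $\mathbf S$,
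$$\phi^+-\phi^-=z_+^2f_+-z_-^2f_-+z_+z_-e(y)$$
with $f_\pm$ and $e$ smooth.

On $\mathbf S$ we have $g(dz_\pm,dz_\pm)=0$ and $g(dz_+,dz_-)=-2c^2$. By $(T_1)$,
$$0=P(\phi^+)-P(\phi^-)=-4c^2e\qquad\text{on }\mathbf S .$$
So $e=0$. Away from $\mathbf S$ the functions $z_\pm$ have no common zero, and a partition of unity makes the decomposition global. Then
$$\phi=\phi^+-z_+^2f_+=\phi^--z_-^2f_-$$
has the required $a_0^\pm,a_1^\pm$.

**Step 2: induction.** Say that such a $\phi$ has *type $(i,j)$* if $(T_1),\dots,(T_i)$ hold on $H_+$ and $(T_1),\dots,(T_j)$ hold on $H_-$. Step 1 gives type $(1,1)$.

If $\phi$ has type $(i,j)$, then $P(\phi)$ is a smooth multiple of $z_+^iz_-^j$ in $\mathcal K$ near $\mathbf S$. Thus $a_{i+1}^+$ satisfies $(T_{i+1})$ up to an error $O(t^j)$. Let $\tilde a$ be the exact solution of $(T_{i+1})$ with the same initial value. For $i\ge2$ the equation is linear, so $\tilde a$ exists for $t\le1$. For $i=1$ it exists by Lemma 2(a) with $n=3$, using (3.3) and (5.2).

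The difference $\tilde a-a_{i+1}^+$ solves a linear transport equation with zero data and source $O(t^j)$, so it is $O(t^{j+1})$. We can therefore write
$$\tilde a-a_{i+1}^+=(i+1)!\,(Y_+-Y_-)^{j+1}f(t,y)$$
with $f$ smooth. Add $z_+^{i+1}z_-^{j+1}f$ to $\phi$. This replaces $a_{i+1}^+$ by $\tilde a$ and leaves $a_0^+,\dots,a_i^+$ and $a_0^-,\dots,a_j^-$ unchanged. The result has type $(i+1,j)$. The same argument applies with the two sides exchanged.

We thus pass from type $(k,k)$ to type $(k+1,k+1)$ by adding a smooth multiple of $(z_+z_-)^{k+1}$. Borel's lemma in the variable $z_+z_-$, with $(t,x,y)$ as parameters, sums these corrections to the required $\phi$.

**Step 3: bounds.** Apply Lemma 2(a) to (3.2) with the initial values (5.2). With $n=3$ it gives $|a_2^\pm|_3\lesssim\varepsilon$. With $n=1$ it then gives $|a_3^\pm|_1\lesssim\varepsilon$. ∎

Let $U^{\rm ap}$ be a smooth function equal to $\mathcal U(d\phi)$ near $H_+\cup H_-$ and to $\mathring U^0$ for large $|x|$. On $H_\pm$ we have $\partial_x^jd\phi=da_j^\pm+a_{j+1}^\pm dz_\pm$. So the traces on $H_\pm$ satisfy
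$$|U^{\rm ap}-\mathring U^0|_5+|\partial_xU^{\rm ap}|_3+|\partial_x^2U^{\rm ap}|_1\lesssim\varepsilon .\tag{5.3}$$

In the coordinates $(t,z_\pm,y)$, equation (1.1) reads $N\partial_zU=\partial_tU+B\partial_yU$. It holds for $U^{\rm ap}$ to infinite order on $H_\pm$. Applying $\partial_z^2$ and using (5.3) gives $N\partial_z^3U^{\rm ap}=O(\varepsilon)$ in $L^2(\mathbb T)$. Every Cartesian derivative of $U^{\rm ap}-\mathring U^0$ of order at most three is a bounded scalar multiple of $\partial_z^3U^{\rm ap}$ plus terms controlled by (5.3). Therefore, for each $t$,
$$\sum_{|\beta|\le3}\big\|N\partial_{x,y}^\beta(U^{\rm ap}-\mathring U^0)|_{H_\pm}\big\|_{L^2(\mathbb T)}\lesssim\varepsilon .\tag{5.4}$$

### 5.3. The solution in the wedge

On the whole cylinder, solve
$$\mathcal E(U)=\mathbf 1_{\mathcal K^c}\,\mathcal E(U^{\rm ap}),\qquad U(0)=U^{\rm ap}(0).$$
The source is smooth by Lemma 6, so (S1) gives a smooth local solution. By (S2) and (2.1), $U=U^{\rm ap}$ outside $\mathcal K$. Thus $U$ solves (1.1) in $\mathcal K$, and $U-U^{\rm ap}$ is flat on $H_\pm$. To reach $t=1$ it suffices to bound $U$ in $C^1$ on the slices $\mathcal K_t$.

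The substitution $x=Y_-+s(Y_+-Y_-)$, $0\le s\le1$, has bounded $C^2$ norm and Jacobian comparable to $t$. The Sobolev inequalities on $[0,1]\times\mathbb T$ therefore give, on $\mathcal K_t$,
$$\|f\|_{L^\infty}\lesssim t^{-1/2}\|f\|_{H^2},\qquad\|f\|_{L^4}^2\lesssim t^{-1/2}\|f\|_{H^1}^2 .\tag{5.5}$$

Let $E(t)=\|U(t)-\mathring U^0\|_{H^3(\mathcal K_t)}^2$. In its energy identity, the boundary fluxes are $O(\varepsilon^2)$ by (2.1) and (5.4). The interior errors have the form $\partial U\,\partial^j(U-\mathring U^0)$ with $j\le3$, or $\partial^2U\,\partial^2U$. By (5.5) they are $O(t^{-1/2}E)$ in $L^2$. Hence
$$E'\le C_1\varepsilon^2+C_2t^{-1/2}E^{3/2}.$$

Smoothness gives $E=O(t)$ as $t\to0$, so the last term tends to zero. Thus $E\le2C_1\varepsilon^2t$ for small $t$. While this bound holds, the last term is $O(\varepsilon^3)$, which improves the bound to $\frac32C_1\varepsilon^2t$. It therefore persists, and (5.5) gives
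$$\|U(t)-\mathring U^0\|_{C^1(\mathcal K_t)}\lesssim\varepsilon .\tag{5.6}$$
By (S1), the solution is smooth up to $t=1$. By (5.6), it stays away from vacuum in $\mathcal K$.

### 5.4. Gluing and uniqueness

The five pieces agree on their common boundaries for $t>0$. They form a bounded solution that is continuous off $\mathbf S$, is locally Lipschitz for $t>0$, and attains the data. It therefore satisfies the conservation laws for mass, momentum and energy in the weak sense. This proves assertions 1–3.

By (1.3), $|\partial_xU|\ge\nu/t-C\varepsilon$ in the fans, whereas $|\partial_xU|\lesssim\varepsilon$ in the other three regions. This proves assertion 4.

For assertion 5, let $(\tilde\rho,\tilde v)$ be a bounded entropy solution with the same data. That is, it satisfies the Euler equations and the energy inequality in weak form, including the initial terms. Put
$$\Pi=p(\tilde\rho)-p(\rho)-p'(\rho)(\tilde\rho-\rho)\ge0,\qquad w=\tilde v-v,\qquad e=\tfrac12\tilde\rho|w|^2+\frac\Pi{\gamma-1}.$$
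Since $(\rho,v)$ is locally Lipschitz for $t>0$, the relative entropy inequality [D, Chapter 5; DP] holds there:
$$\partial_te+\operatorname{div}\big(e\tilde v+(p(\tilde\rho)-p(\rho))w\big)\le-\tilde\rho\,\langle(\nabla v)w,w\rangle-\Pi\operatorname{div}v .$$
The flux is bounded by a constant times $e$, because both solutions are bounded and $\rho$ is bounded below. By (1.3) and assertion 2,
$$\nabla v=\frac\nu t\,\mathbf 1_{\rm fans}\operatorname{diag}(1,0)+O(\varepsilon).$$
The singular term has the favourable sign, so the right side is at most $Ce$.

As $t\to0$ outside a null set, $(\tilde\rho,\tilde\rho\tilde v)$ converges weakly to the data, and the upper limit of its localised energy is at most the initial value. Also $(\rho,v)$ converges boundedly almost everywhere to the data. Hence $e(t)\to0$ in $L^1_{\rm loc}$. Integrating over backward cones and applying Gronwall's inequality gives $e=0$. Theorem B is proved. ∎
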